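\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Rees}{\mathcal{R}}
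\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[The Chern Coefficients of Parameter Modules]
{The Signature and Size of the Chern Coefficients of Parameter Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification}.
Primary 13H15; Secondary 13A30, 13D40, 13H10.}

\begin{abstract}
Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos conjectured that an unmixed local ring is Cohen--Macaulay if and only if the first Buchsbaum--Rim coefficient of a parameter module vanishes. We prove this in every dimension, rank and characteristic, by showing that the coefficient is semicontinuous under deformation. We also give sharp bounds on how negative it must be. One of them strengthens the known theorem for parameter ideals: if a complete unmixed local ring of dimension $d$ contains a field, satisfies $(S_\ell)$ and has depth at most $d-2$, then $e_1(Q)\leq-\ell$ for every parameter ideal $Q$.
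\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq 2$, let $F=R^r$, and put $n=d+r-1$. A {\em parameter module} of rank $r$ is a submodule $U\subseteq \m F$ of finite colength that is generated by $n$ elements. Its powers are the components of its Rees algebra,
\[ \Rees(U)=\bigoplus_{\nu\geq0}U^\nu\ \subseteq\ \Sym(F)=\bigoplus_{\nu\geq 0}F^\nu. \]
For a finitely generated module $M$ and all large $\nu$, Buchsbaum and Rim \cite{BR} showed that
\[ \lambda(M\otimes F^\nu/U^\nu)=\sum_{i=0}^{n}(-1)^i\br_i(U,M)\binom{\nu+n-1-i}{n-i} \]
with integers $\br_i(U,M)$. We call $\br_1(U,M)$ the {\em Chern coefficient}, and we omit $M$ when $M=R$. If $r=1$, then $U$ is a parameter ideal $Q$ and these integers are the Hilbert coefficients $e_i(Q,M)$.

Vasconcelos \cite{chern} conjectured that the negativity of $e_1(Q)$ detects the failure of the Cohen--Macaulay property. Ghezzi, Hong and Vasconcelos \cite[Theorem 3.3]{GHV} proved that $e_1(Q)<0$ when $R$ is a non-Cohen--Macaulay domain that is a quotient of a Cohen--Macaulay ring. With Goto, Ozeki and Phuong they extended this to all unmixed rings \cite{G1} and modules \cite{G2}. We take up two questions that these theorems leave open:

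\medskip

If $R$ is unmixed and not Cohen--Macaulay, is $\br_1(U)<0$ for parameter modules of every rank? How far below zero must it be?

\medskip

Here is their background.

\medskip

(1) A positive answer to the first question is the conjecture that closes \cite[Section 8]{G2}; the question is raised again in \cite{degrees}. Brennan, Ulrich and Vasconcelos \cite[Theorem 3.4]{BUV} showed that $\br_1(U)=0$ if $R$ is Cohen--Macaulay. The closest result to ours is due to Hayasaka and Hyry \cite[Theorem 1.1]{HH}:
\[ \lambda(F^\nu/U^\nu)\geq \br_0(U)\binom{\nu+n-1}{n}\qquad(\nu\geq1), \]
and equality for one $\nu$ forces $R$ to be Cohen--Macaulay. Hence $\br_1(U)\leq0$, as was shown for ideals in \cite{MSV}. Their criterion concerns a whole value of the function. It does not decide when the single coefficient $\br_1(U)$ vanishes, which can happen for mixed rings that are not Cohen--Macaulay.

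\medskip

(2) It is proposed in \cite{GHV} to classify non-Cohen--Macaulay rings by means of $e_1(Q)$. The estimates in \cite{G2} bound $-e_1(Q)$ from above, by lengths of local cohomology modules or by homological degrees. To draw conclusions about $R$ from a small value of $-e_1(Q)$, one needs bounds from below.

\medskip

(3) The number $e_1(Q)$ varies with $Q$, even among parameter ideals with the same integral closure \cite{G3}. The role of its extreme values is listed as unresolved in the introduction of \cite{G2}.

\medskip

Let $M$ be an unmixed module of dimension $d$ that is not Cohen--Macaulay, and let $U$ be a parameter module of rank $r$. Our main result (Theorem~\ref{main}) is that
\[ \lambda(M\otimes F^\nu/U^\nu)\geq \br_0(U,M)\binom{\nu+n-1}{n}+\binom{\nu+n-2}{n-1}\qquad(\nu\geq1). \]
In particular $\br_1(U,M)\leq-1$, which proves the conjecture. We then establish the following stronger bounds.
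\begin{itemize}
\item $\br_1(U,M)\leq -r$ if $M$ is not generalized Cohen--Macaulay (Theorem~\ref{nongcm}).
\item $\br_1(U,M)\leq -s\binom{d+r-3}{r-1}$ if $M$ has depth $d-1$ and type $s$ (Theorem~\ref{almost}).
\item $\br_1(U,M)\leq-\ell$ if $R$ contains a field, $\widehat M$ satisfies Serre's condition $(S_\ell)$, and $\depth M\leq d-2$ (Theorem~\ref{serre}).
\end{itemize}
Each of these four bounds on $\br_1$ is attained, by rings as well as by modules. The last one is attained for $r=1$, where it replaces the conclusion $e_1(Q)<0$ of \cite{GHV,G1} by $e_1(Q)\leq-\ell$. We also show that $-\br_1$ can only grow as $U$ shrinks, and that the generic parameter module gives its least value (Corollary~\ref{generic}). A single bound in terms of the depth is suggested by the examples, but we prove it only in some cases (Problem~\ref{depthproblem}).

The method is to deform a matrix whose columns generate $U$. The degeneracy locus then breaks into several points. The sum of their multiplicities $\br_0$ is conserved, a fact familiar from equisingularity theory (see \cite{GK}). We show that the sum of the numbers $-\br_1$ cannot increase. Adding a variable to one entry lowers the rank, and so reduces the conjecture to the theorem for ideals in \cite{G2}, which we use as an input. The passage to Gorenstein rings follows \cite{GHV,G2}, and the use of Euler characteristics of determinantal complexes follows \cite{BR,HH}.

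\section{Preliminaries}

This section fixes notation and recalls the complexes that compute the Buchsbaum--Rim function. Standard facts can be found in \cite{BH} and \cite{BV}. Throughout, $(R,\m,k)$ is a Noetherian local ring of dimension $d\geq2$, and $M$ is a finitely generated $R$-module. We say that $M$ is {\em unmixed} if $\dim\widehat R/\p=\dim M$ for all associated primes $\p$ of $\widehat M$. It is {\em generalized Cohen--Macaulay} if $H^i_\m(M)$ has finite length for $i<\dim M$. We write $R(u)=R[u]_{\m R[u]}$ and $M(u)=M\otimes R(u)$, and likewise for several variables.

A {\em parameter matrix} is an $r\times n$ matrix $\varphi$, with $n=d+r-1$, whose cokernel is nonzero and has finite length. It is {\em minimal} if its entries lie in $\m$, that is, if its image $U\subseteq F$ is a parameter module. We define $\br_i(\varphi,M)$ as in the introduction, and put
\begin{align*}
h_\varphi(\nu,M)&=\lambda(M\otimes F^\nu/U^\nu),\\
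\Delta_\varphi(\nu,M)&=h_\varphi(\nu,M)-\br_0(\varphi,M)\binom{\nu+n-1}{n}.
\end{align*}
For large $\nu$, the function $\Delta_\varphi(\nu,M)$ equals $-\br_1(\varphi,M)\binom{\nu+n-2}{n-1}$ plus a polynomial of degree less than $n-1$. If $\varphi$ is minimal and $M\neq0$, the polynomial giving $h_\varphi$ has degree $\dim M+r-1$ \cite[\S3]{BR}.

If $\varphi$ has a unit entry, then $r\geq2$, and row and column operations turn $\varphi$ into $(1)\oplus\varphi^\circ$, where $\varphi^\circ$ is a parameter matrix with $r-1$ rows. With the evident notation,
\begin{equation}\label{split}
F^\nu/U^\nu\simeq\bigoplus_{j=1}^{\nu}(F^\circ)^j/(U^\circ)^j .
\end{equation}
Therefore $\varphi$ and $\varphi^\circ$ have the same $\br_0$ and $\br_1$, and
\begin{equation}\label{sum}
\Delta_\varphi(\nu,M)=\sum_{j=1}^{\nu}\Delta_{\varphi^\circ}(j,M).
\end{equation}

The first lemma is a matrix version of \cite[Lemma 3.1]{GHV}.

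\begin{lemma}\label{lift}
Let $\varphi$ be a parameter matrix over $R$. There are a complete Gorenstein local ring $S$ of dimension $d$, a surjection $S\to\widehat R$, and a parameter matrix over $S$ that lifts $\varphi$. If $R$ contains a field, $S$ may be chosen to contain one.
\end{lemma}

\begin{proof}
After splitting off an identity block we may assume that $\varphi$ is minimal. Write $\widehat R$ as a quotient of a complete regular local ring $T_0$, containing a field if $R$ does. Let $X$ be an $r\times n$ matrix of variables, and map $T=T_0[[X]]$ onto $\widehat R$ by sending $X$ to $\varphi$. The kernel $\fa$ has height $g=\dim T-d$, the ring $T/I_r(X)$ has dimension $g$, and $\fa+I_r(X)$ is primary to the maximal ideal. By prime avoidance there are $f_1,\dots,f_g\in\fa$ that form both a regular sequence on $T$ and a system of parameters of $T/I_r(X)$. Take $S=T/(f_1,\dots,f_g)$ and the image of $X$.
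\end{proof}

Replacing $(R,M)$ by $(S,\widehat M)$ does not change $h_\varphi$ or any hypothesis that we place on $M$. So we may assume that $R$ is Gorenstein. Then $M$ is unmixed of dimension $d$ exactly when $M\neq0$ and its associated primes are minimal in $R$. Such a module embeds in a finitely generated free module \cite[Section 2]{G2}.

A flat local homomorphism $R\to R'$ of Gorenstein rings has Gorenstein fibres. Passing from $M$ to $M\otimes R'$ therefore preserves unmixedness, the conditions $(S_\ell)$, and the difference between dimension and depth. If $\m R'$ is the maximal ideal of $R'$, it also preserves lengths, type and the generalized Cohen--Macaulay property. In particular, we may pass to $R(u)$, complete, or make $k$ algebraically closed.

\medskip

For ideals we need the following theorem, and an elementary complement to it.

\begin{theorem}[{\cite{G1}, \cite[Theorem 3.1]{G2}}]\label{ideal}
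Let $M$ be unmixed of dimension $d$ and let $Q$ be a parameter ideal. If $M$ is not Cohen--Macaulay, then $e_1(Q,M)<0$.
\end{theorem}

\begin{lemma}\label{rankone}
If $r=1$, then $\Delta_\varphi(\nu,M)\geq0$ for all $\nu\geq1$. If moreover $\br_1(\varphi,M)<0$, then $\Delta_\varphi(\nu,M)\geq\binom{\nu+d-2}{d-1}$.
\end{lemma}

\begin{proof}
Let $Q$ be the ideal generated by the entries of $\varphi$. The module $\gr_Q(M)$ is generated by $M/QM$ over $(R/Q)[Y_1,\dots,Y_d]$. A composition series of $M/QM$ thus generates a filtration of $\gr_Q(M)$ with factors $k[Y]/J_i$, each generated in degree $0$. Exactly $\br_0(\varphi,M)$ of the ideals $J_i$ are zero, so
\[ \Delta_\varphi(\nu,M)=\sum_{J_i\neq0}\ \sum_{j<\nu}\dim_k(k[Y]/J_i)_j\geq0. \]
If $\br_1(\varphi,M)<0$, then one of the factors has dimension $d-1$. Its Hilbert function is at least that of a polynomial ring in $d-1$ variables, which gives the second claim.
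\end{proof}

Now let $\varphi$ be any $r\times n$ matrix over a Noetherian ring $R$, with $n=d+r-1$. Let $P=R[Y_1,\dots,Y_n]$, and let $\psi$ be $\varphi$ with the row $(Y_1,\dots,Y_n)$ appended. The Eagon--Northcott complex of $\psi$ is a graded complex of free $P$-modules of length $d-1$. It is acyclic if $I_{r+1}(\psi)$ has grade $d-1$. The map $P\to\Sym(F)$ that sends $Y_j$ to the $j$th column of $\varphi$ kills $I_{r+1}(\psi)$, and its image is $\Rees(U)$.

Let $\CC_\nu(\varphi)$ be the degree $\nu$ part of the Eagon--Northcott complex, augmented by this map to $F^\nu$, with $F^\nu$ in homological degree $0$. It is a complex of finitely generated free $R$-modules of length $d$, it commutes with base change, and $H_0(\CC_\nu(\varphi))=F^\nu/U^\nu$. The next lemma is known (see \cite{BE}, \cite{KN}); we include the short proof.

\begin{lemma}\label{complex}
{\rm (a)} If $R$ is local and $\varphi$ is surjective, then $\CC_\nu(\varphi)$ is split exact.

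{\rm (b)} Let $R$ be Cohen--Macaulay local of dimension $d$ and let $\varphi$ be a parameter matrix. Then $I_{r+1}(\psi)$ has grade $d-1$, $\Rees(U)=P/I_{r+1}(\psi)$, and $\CC_\nu(\varphi)$ is a free resolution of $F^\nu/U^\nu$.
\end{lemma}

\begin{proof}
(a) After a change of basis, $\varphi$ is an identity matrix followed by zero columns. Then $I_{r+1}(\psi)=(Y_{r+1},\dots,Y_n)$ has grade $d-1$, and $P/I_{r+1}(\psi)=\Sym(F)$.

(b) A prime of $P$ that contains $\m$ has height at least $d$. Any other prime containing $I_{r+1}(\psi)$ has height at least $d-1$, by the proof of (a). So the grade is $d-1$ and the Eagon--Northcott complex is acyclic. Hence no associated prime of $P/I_{r+1}(\psi)$ contains $\m$. By (a), the kernel of $P/I_{r+1}(\psi)\to\Rees(U)$ is killed by a power of $\m$, so it is zero.
\end{proof}

In case (b), for $i\geq1$, the module $\bigoplus_\nu\Tor_i^R(M,F^\nu/U^\nu)$ is a finitely generated graded $P$-module killed by a power of $\m$. Indeed, it is $\Tor_{i-1}^R(M,\Rees(U))$ for $i\geq2$, and a submodule of $M\otimes\Rees(U)$ for $i=1$. Its Hilbert polynomial thus has degree at most $n-1$. Consequently the Euler characteristic
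\[ \chi_\varphi(\nu,M)=\sum_{i\geq0}(-1)^i\lambda\bigl(\Tor_i^R(M,F^\nu/U^\nu)\bigr) \]
satisfies
\begin{equation}\label{growth}
h_\varphi(\nu,M)-\chi_\varphi(\nu,M)=O(\nu^{n-1}).
\end{equation}

\section{Cohen--Macaulayness versus the vanishing of $\br_1$}

We first compare a parameter matrix with its deformations, and then deduce the conjecture.

\begin{lemma}\label{deform}
Let $R$ be Cohen--Macaulay and let $\varphi$ be a parameter matrix. Put $A=R[u]_{(\m,u)}$ and $N=M\otimes A$, and let $\Phi$ be a matrix over $A$ with $\Phi\equiv\varphi$ modulo $u$. Let $\PP$ be the set of nonmaximal primes in the support of $\coker\Phi$. Then $\PP$ is finite, and for $\fP\in\PP$ the ring $A_\fP$ has dimension $d$ and $\Phi$ is a parameter matrix over it. With $e_\fP=\lambda(A/(\fP,u))$,
\[ \chi_\varphi(\nu,M)=\sum_{\fP\in\PP}e_\fP\,\chi_\Phi(\nu,N_\fP),\qquad
h_\varphi(\nu,M)\geq\sum_{\fP\in\PP}e_\fP\,h_\Phi(\nu,N_\fP). \]
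\end{lemma}

\begin{proof}
The support $Z$ of $\coker\Phi$ meets $V(u)$ only in the closed point, so $\dim Z\leq1$. Since $A$ is Cohen--Macaulay of dimension $d+1$, the first assertions follow. For a finitely generated module $H$ supported in $Z$, the associativity formula for multiplicities gives
\begin{equation}\label{herbrand}
\lambda(H/uH)-\lambda(0:_Hu)=\sum_{\fP\in\PP}e_\fP\,\lambda(H_\fP).
\end{equation}
By Lemma~\ref{complex}(a) this applies to $H_i=H_i(\CC_\nu(\Phi)\otimes N)$. As $u$ is regular on $N$, there are exact sequences
\[ 0\to H_i/uH_i\longrightarrow H_i(\CC_\nu(\varphi)\otimes M)\longrightarrow (0:_{H_{i-1}}u)\to0 . \]
Take the alternating sum of their lengths, and use \eqref{herbrand} and Lemma~\ref{complex}(b) over $R$ and over each $A_\fP$. This gives the equality. The inequality is \eqref{herbrand} for $H_0$, because $H_0/uH_0=M\otimes F^\nu/U^\nu$.
\end{proof}

The next lemma contains the inequality of \cite{HH}, for modules. Let $E_{11}$ be the matrix with $1$ in the upper left corner and zeros elsewhere.

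\begin{lemma}\label{euler}
If $R$ is Cohen--Macaulay and $\varphi$ is a parameter matrix, then for all $\nu\geq1$
\[ h_\varphi(\nu,M)\geq\chi_\varphi(\nu,M)=\br_0(\varphi,M)\binom{\nu+n-1}{n}. \]
\end{lemma}

\begin{proof}
By \eqref{growth} it suffices to show that $h_\varphi\geq\chi_\varphi$ and that $\chi_\varphi$ is a constant multiple of $\binom{\nu+n-1}{n}$. We use induction on $r$, for all $R$ and $M$ at once.

If $r=1$, then $U=Q$ is generated by a regular sequence, and $R/Q^\nu$ has a filtration with $\binom{\nu+d-1}{d}$ factors $R/Q$. So $\chi_\varphi(\nu,M)=\chi_\varphi(1,M)\binom{\nu+d-1}{d}$. The constant is $\br_0(\varphi,M)$ by \eqref{growth}, and Lemma~\ref{rankone} gives the inequality.

Let $r\geq2$. If $\varphi$ has a unit entry, both claims follow from \eqref{split} and the induction hypothesis. Otherwise apply Lemma~\ref{deform} to $\Phi=\varphi+uE_{11}$. The second row of $\varphi$ generates an $\m$-primary ideal. So a prime of $A$ that contains all entries of $\Phi$ contains $\m$, and then it contains $u$. Hence $\Phi$ has a unit entry over $A_\fP$ for every $\fP\in\PP$. Both claims hold over these rings, and Lemma~\ref{deform} transfers them to $\varphi$.
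\end{proof}

\begin{proposition}\label{semi}
{\rm (a)} In the setting of Lemma~\ref{deform},
\begin{align*}
\Delta_\varphi(\nu,M)&\geq\sum_{\fP\in\PP}e_\fP\,\Delta_\Phi(\nu,N_\fP),\\
-\br_1(\varphi,M)&\geq\sum_{\fP\in\PP}e_\fP\bigl(-\br_1(\Phi,N_\fP)\bigr),
\end{align*}
and all the summands are nonnegative.

{\rm (b)} Let $R$ be arbitrary, let $\varphi$ be a parameter matrix, and let $\theta$ be a matrix over $R$ such that $\varphi+u\theta$ is not surjective over $R(u)$. Then $\varphi+u\theta$ is a parameter matrix over $R(u)$, and
\[ \Delta_\varphi(\nu,M)\geq\Delta_{\varphi+u\theta}(\nu,M(u)),\qquad \br_1(\varphi,M)\leq\br_1(\varphi+u\theta,M(u)). \]
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{euler}, $\Delta=h-\chi\geq0$. Subtract the two formulas of Lemma~\ref{deform}, and then compare the coefficients of $\nu^{n-1}$.

(b) By Lemma~\ref{lift}, with any lifting of $\theta$, we may assume that $R$ is Gorenstein. Apply (a) to $\Phi=\varphi+u\theta$, and keep only the summand of $\fP=\m A$. For this prime $A_\fP=R(u)$ and $e_\fP=1$.
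\end{proof}

Suppose that $\varphi$ is minimal and $r\geq2$. Over $R(u)$ the matrix $\varphi+uE_{11}$ has rank one modulo the maximal ideal. It is therefore equivalent to $(1)\oplus\varphi^\flat$, where $\varphi^\flat$ is a minimal parameter matrix with $r-1$ rows. Proposition~\ref{semi}(b) and \eqref{sum} give
\begin{equation}\label{lower}
\Delta_\varphi(\nu,M)\geq\sum_{j=1}^\nu\Delta_{\varphi^\flat}(j,M(u)),\qquad
\br_1(\varphi,M)\leq\br_1(\varphi^\flat,M(u)).
\end{equation}
We can now prove the main theorem.

\begin{theorem}\label{main}
Let $R$ be a Noetherian local ring of dimension $d\geq2$, and let $M$ be an unmixed module of dimension $d$ that is not Cohen--Macaulay. For every $r\times n$ parameter matrix $\varphi$ and every $\nu\geq1$,
\[ \lambda(M\otimes F^\nu/U^\nu)\geq\br_0(\varphi,M)\binom{\nu+n-1}{n}+\binom{\nu+n-2}{n-1}. \]
In particular, $\br_1(\varphi,M)<0$.
\end{theorem}

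\begin{proof}
We may assume that $R$ is Gorenstein, and we use induction on $r$. For $r=1$, combine Theorem~\ref{ideal} with Lemma~\ref{rankone}. Let $r\geq2$. The module $M(u)$ is again unmixed of dimension $d$ and not Cohen--Macaulay. Apply \eqref{lower} if $\varphi$ is minimal, and \eqref{sum} if it is not. In both cases the induction hypothesis yields
\[ \Delta_\varphi(\nu,M)\geq\sum_{j=1}^\nu\binom{j+n-3}{n-2}=\binom{\nu+n-2}{n-1}. \qedhere \]
\end{proof}

Without the unmixedness hypothesis, the vanishing of $\br_1$ has the same description as the one given for $e_1$ in \cite[Section 3]{G2}.

\begin{corollary}\label{vanishing}
Let $U$ be a parameter module, let $\dim M=d$, and let $H$ be the largest submodule of $\widehat M$ of dimension less than $d$. Then $\br_1(U,M)=0$ if and only if $\widehat M/H$ is Cohen--Macaulay and $\dim H\leq d-2$. In particular, $R$ is Cohen--Macaulay if and only if it is unmixed and $\br_1(U)=0$.
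\end{corollary}

\begin{proof}
We may assume that $R$ is complete and Gorenstein. Let $U$ be the image of $\varphi$. The module $M'=M/H$ is unmixed, and it has the same $\br_0$ as $M$, because $\br_0(\varphi,H)=0$ and $\chi_\varphi$ is additive. Hence $\Delta_\varphi(\nu,M)\geq\Delta_\varphi(\nu,M')$. If $\br_1(U,M)=0$, then $M'$ is Cohen--Macaulay by Theorem~\ref{main}.

Suppose now that $M'$ is Cohen--Macaulay. By the acyclicity lemma, $\Tor_i(M',F^\nu/U^\nu)=0$ for $i\geq1$. So $\Delta_\varphi(\nu,M')=0$ and $\Delta_\varphi(\nu,M)=h_\varphi(\nu,H)$. For $H\neq0$ this has degree $\dim H+r-1$, which is less than $n-1$ exactly when $\dim H\leq d-2$.
\end{proof}

Semicontinuity also identifies the best bound for each individual module. Let $\m=(z_1,\dots,z_m)$, let $Z=(Z_{ijl})$ be variables, and consider the $r\times n$ matrix $\varphi_{\rm gen}=\bigl(\sum_lZ_{ijl}z_l\bigr)$ over $R(Z)$.

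\begin{corollary}\label{generic}
{\rm (a)} If $U'\subseteq U$ are parameter modules in $F$, then $\br_1(U',M)\leq\br_1(U,M)$.

{\rm (b)} The matrix $\varphi_{\rm gen}$ is a parameter matrix. Put $\gamma_r(M)=-\br_1(\varphi_{\rm gen},M(Z))$. For every parameter module $U$ of rank $r$,
\[ -\br_1(U,M)\geq\gamma_r(M)\geq\gamma_{r-1}(M)\geq\dots\geq\gamma_1(M). \]
\end{corollary}

\begin{proof}
(a) Let $U$ be the image of $\varphi$. Then $U'$ is the image of $\varphi\alpha$ for an $n\times n$ matrix $\alpha$. Since $\alpha+u\cdot{\rm id}$ is invertible over $R(u)$, the matrix $\varphi\alpha+u\varphi$ has image $U(u)$. Apply Proposition~\ref{semi}(b).

(b) Minimal parameter matrices exist in every rank: take a system of parameters and the band matrix of Example~\ref{band} below. Given one, say $\varphi$, add the terms $Z_{ijl}z_l$ to its entries one at a time, using Proposition~\ref{semi}(b) at each step. The result $\varphi+\varphi_{\rm gen}$ is obtained from $\varphi_{\rm gen}$ by a translation of the variables $Z$, which is an $R$-automorphism of $R(Z)$. This proves the first assertion and the first inequality. For the others, apply \eqref{lower} to $\varphi_{\rm gen}$, and then the first inequality to $\varphi_{\rm gen}^\flat$. Adjoining variables does not change $\gamma_{r-1}$.
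\end{proof}

\section{The size of the Chern coefficient}

So far we have kept only one summand in Proposition~\ref{semi}(a). When the non-Cohen--Macaulay locus contains a curve, we can produce $r$ nonzero summands.

\begin{theorem}\label{nongcm}
Let $M$ be unmixed of dimension $d$ and not generalized Cohen--Macaulay. Then $\br_1(U,M)\leq-r$ for every parameter module $U$ of rank $r$.
\end{theorem}

\begin{proof}
We may assume that $R$ is complete and Gorenstein, with $k$ algebraically closed. By local duality there is a prime $\p\neq\m$ such that $M_\p$ is nonzero and not Cohen--Macaulay. Enlarging $\p$, we may assume that $\dim R/\p=1$. The normalization $O$ of $R/\p$ is a discrete valuation ring with residue field $k$, and it is finite over $R/\p$. By Nakayama's lemma, every uniformizer generates $O$ as an $R$-algebra.

Choose distinct uniformizers $t_1,\dots,t_r$. Let $\fP_a$ be the kernel of the surjection $A=R[u]_{(\m,u)}\to O$ that sends $u$ to $t_a$. These primes are nonmaximal and lie over $\p$. They are distinct: if $t_a=b/c$ with $b,c\in R$ and $c\notin\p$, then $cu-b$ lies in $\fP_a$ and in none of the others.

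Let $U$ be the image of $\varphi$, and let $\varphi_a$ be the $a$th row of $\varphi$. Since $\m O\subseteq t_aO$, there is a row $\theta_a$ over $A$ such that $\varphi_a-u\theta_a$ has all its entries in $\fP_a$. Let $\Phi$ be the matrix with the rows $\varphi_a-u\theta_a$. Then $\fP_1,\dots,\fP_r\in\PP$. Each map $R_\p\to A_{\fP_a}$ is a flat local homomorphism of Gorenstein rings, so $M\otimes A_{\fP_a}$ is unmixed of dimension $d$ and not Cohen--Macaulay. By Theorem~\ref{main}, each $\fP_a$ contributes at least $1$ to the second sum in Proposition~\ref{semi}(a).
\end{proof}

For the next bound we express $\br_1$ in terms of a determinantal curve. Let $R$ be Cohen--Macaulay, and let $\varphi$ be a minimal parameter matrix with columns $v_1,\dots,v_n$. Put $R'=R(Y_1,\dots,Y_n)$. Let $\varphi'$ be the $r\times(n-1)$ matrix over $R'$ with columns $v_j-(Y_j/Y_n)v_n$, and put $V=R'/I_r(\varphi')$.

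\begin{proposition}\label{formula}
The ring $V$ has dimension one, and the Eagon--Northcott complex of $\varphi'$ is its minimal free resolution over $R'$. Let $0\to M\to E\to C\to0$ be exact, with $E$ a finitely generated free $R$-module. Then $\Tor_i^R(C,V)$ has finite length over $R'$ for $i\geq1$, and
\[ -\br_1(\varphi,M)=\sum_{i\geq1}(-1)^{i-1}\lambda_{R'}\bigl(\Tor_i^R(C,V)\bigr). \]
\end{proposition}

\begin{proof}
Column operations on $\psi$ show that $I_{r+1}(\psi)R'=I_r(\varphi')$. By Lemma~\ref{complex}(b), $V=\Rees(U)\otimes_PR'$ and $I_r(\varphi')$ has grade $d-1$. This gives the first statement. For $i\geq1$,
\[ \Tor_i^R(M,F^\nu/U^\nu)\simeq\Tor_{i+1}^R(C,F^\nu/U^\nu)\simeq\Tor_i^R(C,U^\nu). \]
So, by Lemma~\ref{euler}, $\Delta_\varphi(\nu,M)$ is the alternating sum of the Hilbert functions of the $P$-modules $W_i=\Tor_i^R(C,\Rees(U))$, $i\geq 1$. Each $W_i$ is finitely generated and killed by a power of $\m$. The coefficient of $\nu^{n-1}/(n-1)!$ in its Hilbert polynomial is therefore the length of $W_i\otimes_PR'=\Tor_i^R(C,V)$.
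\end{proof}

\begin{theorem}\label{almost}
Let $M$ be unmixed of dimension $d$ and depth $d-1$, and let $s=\dim_k\Ext_R^{d-1}(k,M)$ be its type. For every parameter module $U$ of rank $r$,
\[ \br_1(U,M)\leq-s\binom{d+r-3}{r-1}. \]
\end{theorem}

\begin{proof}
We may assume that $R$ is Gorenstein, and choose a sequence as in Proposition~\ref{formula}. Then $\depth C=d-2$ and $\dim_k\Ext_R^{d-2}(k,C)=s$. Let $L$ be the minimal free resolution of $V$ over $R'$. It has length $d-1$, and $\rank L_{d-1}=\binom{d+r-3}{r-1}$.

Put $K=L\otimes_RC$, and let $k'$ be the residue field of $R'$. Since $L$ is minimal,
\[ \Ext_{R'}^j(k',K)\simeq\bigoplus_pL_p\otimes_{R'}\Ext_{R'}^{j+p}(k',C\otimes_RR'). \]
This vanishes for $j<-1$, and has dimension $s\cdot\rank L_{d-1}$ for $j=-1$. In particular $K$ has homology in some positive degree. Let $q\geq1$ be the largest such degree. The module $H_q(K)$ has finite length, so the first nonzero $\Ext^j_{R'}(k',K)$ occurs for $j=-q$ and equals $\Hom(k',H_q(K))$. Thus $q=1$, and Proposition~\ref{formula} gives
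\[ -\br_1(U,M)=\lambda(H_1(K))\geq s\cdot\rank L_{d-1}. \qedhere \]
\end{proof}

One family shows that all the bounds on $\br_1$ obtained so far are sharp.

\begin{example}\label{band}
Let $R=k[[x_1,\dots,x_d]]$, let $1\leq t\leq d-1$, and let $M$ be the ideal $(x_t,\dots,x_d)$. It is unmixed of dimension $d$ and depth $t$. Take the $r\times n$ band matrix
\[ \varphi=\begin{pmatrix}
x_1&x_2&\cdots&x_d&&\\
&\ddots&\ddots&&\ddots&\\
&&x_1&x_2&\cdots&x_d
\end{pmatrix}, \]
whose maximal minors generate $(x_1,\dots,x_d)^r$.

Apply Proposition~\ref{formula} with $C=R/M$. The modules $\Tor_i^R(C,V)$ are the Koszul homology modules of $x_t,\dots,x_d$ on $V$. Modulo $M$ the last column of $\varphi$ vanishes, and $\varphi'$ consists of the band matrix of $x_1,\dots,x_{t-1}$ and some zero columns. Hence
\[ V/MV=R'/\bigl(M+(x_1,\dots,x_{t-1})^r\bigr)R', \]
which has finite length. The Koszul complex is taken on at least two elements and $\dim V=1$, so its Euler characteristic is zero. It follows that
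\[ -\br_1(\varphi,M)=\lambda(V/MV)=\binom{r+t-2}{r-1}. \]

For $t=1$ this is $1$. For $t=2$ and $d\geq3$ it is $r$, and $M$ is not generalized Cohen--Macaulay. For $t=d-1$ it is the bound of Theorem~\ref{almost}, with $s=1$. The idealizations $R\ltimes M$ are unmixed rings with the same Chern coefficients, and they attain the same bounds.
\end{example}

The example suggests the following refinement.

\begin{problem}\label{depthproblem}
Let $M$ be unmixed of dimension $d$ and depth $t<d$. Is $-\br_1(U,M)\geq\binom{r+t-2}{r-1}$ for every parameter module $U$ of rank $r$?
\end{problem}

The theorems above give a positive answer if $r=1$, $t=1$ or $t=d-1$, and hence whenever $d\leq3$. They also give it if $t=2$ and $M$ is not generalized Cohen--Macaulay. We have not been able to decide the general case.

\section{Rings containing a field}

In equal characteristic, $-e_1(Q,M)$ is the multiplicity of a module of dimension $d-1$ that inherits the depth properties of $M$. This lets us apply the syzygy theorem, as Huneke \cite{Huneke} did to the multiplicity of the ring itself.

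\begin{proposition}\label{structure}
Let $R$ be complete with coefficient field $k$, let $Q=(x_1,\dots,x_d)$ be a parameter ideal, and let $\n$ be the maximal ideal of $S=k[[x_1,\dots,x_d]]\subseteq R$. If $M$ is unmixed of dimension $d$, there is an exact sequence of $S$-modules
\[ 0\to G\longrightarrow M\longrightarrow N\to0 \]
with $G$ free, such that for all $\nu\geq1$
\[ \lambda(M/Q^\nu M)=e_0(Q,M)\binom{\nu+d-1}{d}+\lambda(N/\n^\nu N). \]
Either $N=0$, or $N$ is unmixed of dimension $d-1$ and $e_0(\n,N)=-e_1(Q,M)$.
\end{proposition}

\begin{proof}
Over the regular local ring $S$, the module $M$ is finitely generated and torsion-free of rank $e=e_0(Q,M)$. The module $\gr_\n(M)$ also has rank $e$ over the polynomial ring $\gr_\n(S)$, and it is generated in degree $0$. Choose $e$ elements of $M$ whose classes in $M/\n M$ are linearly independent over $\gr_\n(S)$. They define a map $G=S^e\to M$ that is injective on associated graded modules. So $G/\n^\nu G\to M/\n^\nu M$ is injective for every $\nu$. Hence $G\to M$ is injective, and its cokernel $N$ satisfies the stated formula.

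The module $N$ is torsion. If $\p$ is a prime of $S$ of height at least two, then $\depth N_\p\geq\min\{\depth G_\p-1,\depth M_\p\}\geq1$. So every associated prime of $N$ has height one. The last assertion now follows from the formula.
\end{proof}

We use the syzygy theorem of Evans and Griffith \cite{EG} in the following form (see also \cite[Chapter 3]{EGbook}). Let $N$ be a finitely generated module over a regular local ring containing a field, with $\depth N_\q\geq\min\{\ell,\height\q\}$ for all primes $\q$. If $N$ is not free, then $\rank N\geq\ell$.

\begin{theorem}\label{serre}
Let $R$ contain a field, and let $M$ be unmixed of dimension $d$. Suppose that $\widehat M$ satisfies $(S_\ell)$ for some $\ell\geq1$, and that $\depth M\leq d-2$. Then $\br_1(U,M)\leq-\ell$ for every parameter module $U$. In particular, $e_1(Q,M)\leq-\ell$ for every parameter ideal $Q$.
\end{theorem}

\begin{proof}
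We may assume that $R$ is Gorenstein. Applying \eqref{lower} $r-1$ times, we reduce to the case of a parameter ideal $Q$. We may then assume that $R$ is complete and that $k$ is infinite. Let $S$, $G$ and $N$ be as in Proposition~\ref{structure}.

A prime of $R$ has the same height as its contraction to $S$. Hence $\depth M_\p\geq\min\{\ell,\height\p\}$ for all primes $\p$ of $S$, and the depth lemma gives
\[ \depth N_\p\geq\min\{\ell,\height\p-1\}. \]
Since $\depth G=d$ and $\depth M\leq d-2$, we also have $N\neq0$ and $\depth N=\depth M$.

After a linear change of the $x_i$, the ideal $(x_2,\dots,x_d)$ is a reduction of $\n$ modulo the annihilator of $N$. Then $N$ is finitely generated over $S'=k[[x_2,\dots,x_d]]$, of rank $e_0(\n,N)=-e_1(Q,M)$. A prime in the support of $N$ that lies over a prime $\q$ of $S'$ has height $\height\q+1$. Therefore $\depth N_\q\geq\min\{\ell,\height\q\}$ for all $\q$. Finally, $N$ is not free over $S'$, because $\depth N\leq d-2<\dim S'$. The syzygy theorem gives $-e_1(Q,M)\geq\ell$.
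\end{proof}

The hypotheses force $\ell\leq d-2$, and the bound is attained in this whole range.

\begin{example}
Let $S=k[[x_1,\dots,x_d]]$ with maximal ideal $\n$, let $S'=S/(x_1)$, and let $1\leq\ell\leq d-2$. Let $N$ be the cokernel of the map $S'\to(S')^{\ell+1}$ given by $x_2,\dots,x_{\ell+2}$. A set of generators of $\Ext^1_S(N,S)$ defines an extension
\[ 0\to S^a\longrightarrow M\longrightarrow N\to0 \]
with $\Ext_S^1(M,S)=0$.

If a prime $\p$ does not contain $(x_1,\dots,x_{\ell+2})$, then $M_\p$ has projective dimension at most one, and so it is free. At the other primes, $\depth M_\p=\depth N_\p=\height\p-2\geq\ell$. Thus $M$ is torsion-free, satisfies $(S_\ell)$, and has depth $d-2$. From
\[ \lambda(M/\n^\nu M)\leq a\binom{\nu+d-1}{d}+\lambda(N/\n^\nu N) \]
we get $-e_1(\n,M)\leq e_0(\n,N)=\ell$, and Theorem~\ref{serre} gives equality. The ring $S\ltimes M$ also satisfies $(S_\ell)$ and has depth $d-2$. Its parameter ideal $(x_1,\dots,x_d)$ has $e_1=-\ell$.

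The hypothesis on the depth cannot be dropped. The cokernel $M'$ of the map $S\to S^d$ given by $x_1,\dots,x_d$ satisfies $(S_{d-1})$ and has depth $d-1$, while
\[ \lambda(M'/\n^\nu M')=(d-1)\binom{\nu+d-1}{d}+\binom{\nu+d-2}{d-1}. \]
So $e_1(\n,M')=-1$, and $M'$ gives equality in Theorem~\ref{main} for $r=1$ and every $\nu$.
\end{example}

\end{document}
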